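\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Semistandard monomials and the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walker and Wood proved that the cohits $\bQ^d(n)$ for the action of the
Steenrod algebra on $\F[x_1,\ldots,x_n]$ are spanned by monomials indexed by
semistandard Young tableaux, provided that degree $d$ admits only one
descending $\omega$--vector. We give a short proof from first principles.
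Given a non-zero linear form which vanishes on hit polynomials, consider the
monomials in its support having the fewest binary digits. The $\chi$--trick
gives one rule for moving digits within this set, and counting the digits
which enter and leave a column shows that the set has a semistandard member.
The identification of $\bQ^{2^n-n-1}(n)$ with the Steinberg module follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bP(n)=\F[x_1,\ldots,x_n]$, and let $\bP^d(n)$ be its homogeneous part of
degree $d$. The mod $2$ Steenrod algebra $\mathcal A$ acts on $\bP(n)$ through
the squares $\Sq^k$, which commute with linear substitutions of the variables.
A polynomial of the form $\sum_{k>0}\Sq^k(h_k)$ is called \emph{hit}. The
quotient $\bQ^d(n)$ of $\bP^d(n)$ by the hit polynomials is the
$GL(n,\F)$--module of \emph{cohits}. Finding a basis for it in each degree
amounts to finding a minimal set of homogeneous generators for the
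$\mathcal A$--module $\bP(n)$. This is the \emph{hit problem}, for which the
books of Walker and Wood \cite{books} are the standard reference.

The main theorem of Walker and Wood's paper \cite{ww} says that $\bQ^d(n)$ is
spanned by the semistandard monomials whenever $\bP^d(n)$ admits a unique
descending $\omega$--vector. These terms are defined in
Section~\ref{sec:blocks}. We give a simpler proof of that theorem, which
appears below as Theorem~\ref{main}. Its best known consequence is the
following.

\begin{theorem}[Walker--Wood]\label{steinberg}
Let $d=2^n-n-1$. The monomials corresponding to the semistandard Young tableaux
of shape $(n-1,n-2,\ldots,1)$, with entries in $\{1,\ldots,n\}$, represent a
basis of $\bQ^d(n)$. Every minimal set of homogeneous generators of $\bP(n)$
over $\mathcal A$ has exactly $2^{\binom n2}$ members of degree $d$. The module
$\bQ^d(n)$ is the Steinberg representation of $GL(n,\F)$, at its first
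occurrence in $\bP(n)$.
\end{theorem}

The proof in \cite{ww} straightens monomials by an iterated operation called
splicing. Steenrod operations realize splicing only up to error terms. These
are tracked in two different orderings of $\omega$--vectors, and each kind is
shown to be hit by its own induction, starting from an excess argument of Wood
\cite{wood} and Singer \cite{singer}. Related work is in \cite{weyl,books}.
Hai \cite{hai} has given another proof that $\bQ^{2^n-n-1}(n)$ is the Steinberg
module, valid over every finite field, using Stanley--Reisner rings of matroids
and the Tits building. That argument does not treat the spanning theorem.

The proof given here needs no straightening algorithm, no ordering of
$\omega$--vectors and no criterion for a monomial to be hit. We take a linear
form vanishing on hit polynomials, and keep only those monomials in its support
which have the fewest binary digits. Carries in binary addition then cannot
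occur, so one identity becomes a rule for moving digits. Two applications of
the rule finish the proof.

Several ingredients are borrowed. The identity is Wood's $\chi$--trick
\cite{wood}. Our first application of it is modelled on the arguments of
\cite{wood,singer}, and the second on the splicing of \cite{ww}. Blocks are due
to Carlisle and Wood \cite{cw}, and the dual form of the hit problem is
standard (see Alghamdi--Crabb--Hubbuck \cite{ach}). Counting digits gives the
polynomial filtration of $\bP(n)$, which Powell \cite{powell} has used to study
the cohits. What is new, to my knowledge, is the observation that once the
number of digits is minimal, a count in a single column determines the
$\omega$--vector and also forces semistandardness.

Section~\ref{sec:blocks} contains the combinatorics, and Section~\ref{sec:hit}
connects it with the Steenrod algebra. These two sections prove the main
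theorem and rely on no outside results. In Section~\ref{sec:st} we deduce
Theorem~\ref{steinberg} in the same way as \cite{ww}.

\section{Binary blocks and shifts}\label{sec:blocks}

Expanding the exponents in base $2$ writes a monomial
$f=x_1^{a_1}\cdots x_n^{a_n}$ uniquely as a product of distinct factors
$x_i^{2^j}$, which we call the \emph{digits} of $f$. The \emph{block} of $f$
displays the digit $x_i^{2^j}$ as a $1$ in row $i$ and column $j$. We number
columns from $0$, whereas \cite{ww} numbers them from $1$.

Let $\omega_j(f)$ be the number of digits in column $j$. The
\emph{$\omega$--vector} of $f$ is $\omega(f)=(\omega_0(f),\omega_1(f),\ldots)$.
A vector $\omega$ of non-negative integers has \emph{degree}
$\sum_j2^j\omega_j$, and is \emph{descending} if
$\omega_0\ge\omega_1\ge\cdots$. We say that $\bP^d(n)$ \emph{admits} $\omega$ if
it contains a monomial with this $\omega$--vector. For a descending vector,
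this just means that $\omega$ has degree $d$ and $\omega_0\le n$.

\begin{definition}[\cite{ww}]
Write $f[r]=x_1^{a_1}\cdots x_r^{a_r}$ for the first $r$ rows of $f$. The
monomial $f$, or its block, is \emph{semistandard} if $\omega(f[r])$ is
descending for $1\le r\le n$.
\end{definition}

To explain the name, suppose that $\omega(f)$ is descending, and form the
tableau whose column $j$ lists, in increasing order, the rows in which $f$ has
a digit in column $j$. The $k$th entry of this column is at most $r$ exactly
when $\omega_j(f[r])\ge k$. So the rows of the tableau are weakly increasing
exactly when $f$ is semistandard. Thus the semistandard monomials with
$\omega$--vector $\omega$ correspond bijectively to the semistandard Young
tableaux with column lengths $\omega_0,\omega_1,\ldots$ and entries in
$\{1,\ldots,n\}$.

\begin{definition}\label{shift}
A \emph{marking} of a monomial is a set of its digits, none of them in
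column $0$. A \emph{shift} moves each marked digit one place to the left along
its row, and each unmarked digit zero or more places to the right along its
row. It is required that no two digits finish in the same position, and that
the degree of the monomial is unchanged.

A set $M$ of monomials is \emph{shiftable} if, for every $f\in M$ and every
marking of $f$, at least one shift takes $f$ to a member of $M$.
\end{definition}

\begin{example}
Mark the digit $x_1^2$ of $x_1^2x_2x_3$. There are two shifts:
$$
\begin{matrix}0&\underline{1}\\1&0\\1&0\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}1&0\\0&1\\1&0\end{matrix}
\qquad\text{or}\qquad
\begin{matrix}1&0\\1&0\\0&1\end{matrix}
$$
Both results are semistandard, although $x_1^2x_2x_3$ is not.
\end{example}

\begin{lemma}\label{count}
Let a shift take $f$ to $g$, with all marked digits to the right of column $t$,
and suppose that $\omega_j(g)=\omega_j(f)$ for $j\le t$. Then no digit to the
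left of column $t$ moves, and the number of digits leaving column $t$ equals
the number of marked digits in column $t+1$.
\end{lemma}

\begin{proof}
Marked digits finish in columns $\ge t$. If a digit to the left of column $t$
moved, the leftmost column containing such a digit would lose a digit and gain
none, contrary to hypothesis. Hence the digits entering column $t$ are just the
marked digits of column $t+1$, and equally many must leave.
\end{proof}

The next statement is the combinatorial half of the main theorem.

\begin{theorem}\label{comb}
If $\bP^d(n)$ admits a unique descending $\omega$--vector $\omega$, then every
non-empty shiftable set $M$ of monomials in $\bP^d(n)$ has a semistandard
member.
\end{theorem}

\begin{proof}
\emph{Step 1: every member of $M$ has $\omega$--vector $\omega$.}
Given $f\in M$ and $t\ge0$, mark all the digits to the right of column $t$ and
choose a shift into $M$. For $j>t$, let $\nu_j$ be the number of digits from
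column $t$ which finish in column $j$ or beyond, so that
$\omega_t(f)\ge\nu_{t+1}\ge\nu_{t+2}\ge\cdots$. A digit moving from column $t$
to column $e$ gains $2^e-2^t=\frac12\sum_{t<j\le e}2^j$ in degree. So the
digits of column $t$ gain $\frac12\sum_{j>t}2^j\nu_j$ in all, while the marked
digits lose $\frac12\sum_{j>t}2^j\omega_j(f)$. If no digit to the left of
column $t$ moves, these two amounts are equal, and so
$$
\nu=(\omega_0(f),\ldots,\omega_t(f),\nu_{t+1},\nu_{t+2},\ldots)
$$
has degree $d$.

For $t=0$ there is nothing to the left of column $t$. Hence $\nu$ is a
descending vector of degree $d$ with first entry at most $n$. By uniqueness
$\nu=\omega$, and so $\omega_0(f)=\omega_0$.

Now assume inductively that the $\omega$--vectors of all members of $M$ agree
with $\omega$ in positions $0,\ldots,t$. By Lemma~\ref{count}, no digit to the
left of column $t$ moves, and $\nu_{t+1}=\omega_{t+1}(f)$. Again $\nu$ is
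descending of degree $d$, with first entry at most $n$, so $\nu=\omega$.
Therefore $\omega_{t+1}(f)=\nu_{t+1}=\omega_{t+1}$, which completes the
induction.

\emph{Step 2: the member $f=x_1^{a_1}\cdots x_n^{a_n}$ of $M$ for which
$(a_n,\ldots,a_1)$ is lexicographically greatest is semistandard.}
Given $r$ and $t$, mark the digits of column $t+1$ in the first $r$ rows and
choose a shift into $M$. Digits below row $r$ can move only to the right, so by
the choice of $f$ they do not move at all. By Step~1 and Lemma~\ref{count},
exactly $\omega_{t+1}(f[r])$ digits leave column $t$. They all lie in the first
$r$ rows, and so $\omega_{t+1}(f[r])\le\omega_t(f[r])$.
\end{proof}

\section{Shifts and the hit problem}\label{sec:hit}

The total square $\SQ=\sum_{k\ge0}\Sq^k$ is the substitution
$x_i\mapsto x_i+x_i^2$, and $\Sq^k$ is its component raising degree by $k$. On
the power series ring $\F[[x_1,\ldots,x_n]]$ it is a ring automorphism, whose
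inverse is the substitution $x_i\mapsto x_i+x_i^2+x_i^4+\cdots$. The effect of
the inverse on a digit is therefore
\begin{equation}\label{inverse}
\SQ^{-1}(x_i^{2^j})=x_i^{2^j}+x_i^{2^{j+1}}+x_i^{2^{j+2}}+\cdots.
\end{equation}

\begin{proposition}\label{support}
Let $\xi\colon\bP^d(n)\to\F$ be a non-zero linear form which vanishes on hit
polynomials. Among the monomials $f$ with $\xi(f)=1$, let $M$ be the set of
those having the least number of digits. Then $M$ is shiftable.
\end{proposition}

\begin{proof}
Extend $\xi$ to power series by applying it to the component of degree $d$.
Since $\xi$ vanishes on hit polynomials, $\xi(\SQ(h))=\xi(h)$ for every power
series $h$.

Take a marking of $f\in M$. Write $f=uv^2$, where $u$ is the product of the
unmarked digits and $v^2$ is the product of the marked ones. The top component
of $\SQ(v)$ is $v^2$, so the component of degree $d$ of $u\,\SQ(v)$ is $f$.
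Taking $h=\SQ^{-1}(u)\,v$ gives the $\chi$--trick in the form
$$
1=\xi(f)=\xi\bigl(u\,\SQ(v)\bigr)=\xi\bigl(\SQ^{-1}(u)\,v\bigr).
$$
Expand $\SQ^{-1}(u)\,v$ by applying \eqref{inverse} to each digit of $u$,
without collecting terms. Some term $g$ of degree $d$ must have $\xi(g)=1$.
This term is a product of factors $x_i^{2^j}$, one for each digit of $f$: the
marked digits have moved one place to the left, and the others zero or more
places to the right. If two factors were equal, merging equal pairs until none
remain would show that $g$ has fewer digits than $f$, contrary to minimality.
So the factors are distinct. Hence $g$ is obtained from $f$ by a shift, and it
has as many digits as $f$, so that $g\in M$.
\end{proof}

The main theorem of \cite{ww} follows at once.

\begin{theorem}[Walker--Wood]\label{main}
If $\bP^d(n)$ admits a unique descending $\omega$--vector, then the classes of
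the semistandard monomials span $\bQ^d(n)$.
\end{theorem}

\begin{proof}
Otherwise there is a non-zero linear form $\xi$ on $\bP^d(n)$ which vanishes on
the hit polynomials and on all semistandard monomials. The set $M$ of
Proposition~\ref{support} is then non-empty and shiftable but has no
semistandard member. This contradicts Theorem~\ref{comb}.
\end{proof}

The hypothesis of uniqueness was used only in Step~1 of Theorem~\ref{comb}. The
case $\bP^7(4)$, discussed in \cite{ww}, shows that it cannot be omitted there.

\begin{example}
The space $\bP^7(4)$ admits the two descending vectors $(3,2)$ and $(1,1,1)$.
Let $M$ consist of the eight monomials obtained from $x_1x_2^2x_3^2x_4^2$ and
$x_1^4x_2x_3x_4$ by permuting variables. Marking one, two or three digits of
the first monomial, or the digit $x_1^4$ of the second, always allows a shift
into $M$. So $M$ is shiftable, but neither of its $\omega$--vectors $(1,3)$ and
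$(3,0,1)$ is descending.
\end{example}

\section{The Steinberg representation}\label{sec:st}

As in \cite{ww}, the passage from Theorem~\ref{main} to
Theorem~\ref{steinberg} uses two classical facts.
\begin{enumerate}
\item The number of semistandard Young tableaux of shape
$(\lambda_1,\ldots,\lambda_n)$ with entries in $\{1,\ldots,n\}$ is
$\prod_{i<j}(\lambda_i-\lambda_j+j-i)/(j-i)$. This is Weyl's dimension formula,
an equivalent form of the hook formula (see Fulton \cite{fulton}).
\item The Steinberg module $\mathrm{St}$ of $GL(n,\F)$ is irreducible of
dimension $2^{\binom n2}$, and the least $e$ for which it is a composition
factor of $\bP^e(n)$ is $2^n-n-1$ (Mitchell--Priddy \cite{mp}, Kuhn--Mitchell
\cite{km}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{steinberg}]
A descending vector admitted by $\bP^d(n)$ is the list of column lengths of a
partition $\lambda_1\ge\cdots\ge\lambda_n\ge0$ with
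$\sum_i(2^{\lambda_i}-1)=d$, that is, $\sum_i2^{\lambda_i}=2^n-1$. Since
$2^n-1$ is not a sum of fewer than $n$ powers of $2$, the $\lambda_i$ are
distinct, and so $\lambda_i=n-i$. Thus Theorem~\ref{main} applies. Every factor
of the product in (i) equals $2$, so $\bQ^d(n)$ is spanned by the
$2^{\binom n2}$ semistandard monomials.

The hit polynomials of degree $d$ are the image of a $GL(n,\F)$--map from
$\bigoplus_{e<d}\bP^e(n)$. By (ii), $\mathrm{St}$ is not a composition factor
of this image but is one of $\bP^d(n)$. It is therefore a composition factor of
$\bQ^d(n)$. Comparing dimensions, $\bQ^d(n)\cong\mathrm{St}$ and the
semistandard monomials represent a basis. Finally, the members of degree $d$ of
any minimal set of homogeneous generators also represent a basis of $\bQ^d(n)$,
so there are $2^{\binom n2}$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ach}
M.~A. Alghamdi, M.~C. Crabb and J.~R. Hubbuck, \emph{Representations of the
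homology of $BV$ and the Steenrod algebra I}, Adams Memorial Symposium on
Algebraic Topology 2, London Math. Soc. Lecture Note Ser. 176, Cambridge Univ.
Press (1992), 217--234.

\bibitem{cw}
D.~P. Carlisle and R.~M.~W. Wood, \emph{The boundedness conjecture for the
action of the Steenrod algebra on polynomials}, Adams Memorial Symposium on
Algebraic Topology 2, London Math. Soc. Lecture Note Ser. 176, Cambridge Univ.
Press (1992), 203--216.

\bibitem{fulton}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge
Univ. Press (1997).

\bibitem{hai}
Nguyen Dang Ho Hai, \emph{Stanley--Reisner rings and the occurrence of the
Steinberg representation in the hit problem}, C. R. Math. Acad. Sci. Paris 360
(2022); arXiv:2106.01537.

\bibitem{km}
N.~J. Kuhn and S.~A. Mitchell, \emph{The multiplicity of the Steinberg
representation of $GL_n\mathbb F_q$ in the symmetric algebra}, Proc. Amer.
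Math. Soc. 96 (1986), 1--6.

\bibitem{mp}
S.~A. Mitchell and S.~B. Priddy, \emph{Stable splittings derived from the
Steinberg module}, Topology 22 (1983), 285--298.

\bibitem{powell}
G.~Powell, \emph{Symmetric powers, Steenrod operations and representation
stability}, arXiv:1809.08781.

\bibitem{singer}
W.~M. Singer, \emph{On the action of Steenrod squares on polynomial algebras},
Proc. Amer. Math. Soc. 111 (1991), 577--583.

\bibitem{ww}
G.~Walker and R.~M.~W. Wood, \emph{Young tableaux and the Steenrod algebra},
Geom. Topol. Monogr. 11 (2007), 379--397; arXiv:0903.5003.

\bibitem{weyl}
G.~Walker and R.~M.~W. Wood, \emph{Weyl modules and the mod $2$ Steenrod
algebra}, J. Algebra 311 (2007), 840--858.

\bibitem{books}
G.~Walker and R.~M.~W. Wood, \emph{Polynomials and the mod $2$ Steenrod
algebra}, Volumes 1 and 2, London Math. Soc. Lecture Note Ser. 441 and 442,
Cambridge Univ. Press (2018).

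\bibitem{wood}
R.~M.~W. Wood, \emph{Steenrod squares of polynomials and the Peterson
conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

\end{thebibliography}

\end{document}
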